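\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Willmore inequalities for non-Lagrangian surfaces of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Willmore functional $W=\int_\Sigma(|H|^2+\bar K)\,dA$ of a compact immersed surface, with mean curvature vector $H$ and ambient sectional curvature $\bar K$, depends only on the conformal class of the ambient metric. For $\C\P^2$ with holomorphic sectional curvature $4$, Montiel and Urbano [MU] wrote it as the mean of two other conformal invariants:
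\[
W=\int_\Sigma(|H|^2+1+3C^2)\,dA,
\]
\[
W^+=\int_\Sigma(|H|^2+6C^2)\,dA,\qquad W^-=\int_\Sigma(|H|^2+2)\,dA .
\]
Here $C=\cos\theta$ and $\theta\in[0,\pi]$ is the K\"ahler angle. They proved that $W^-\ge2\pi\mu$, where $\mu$ is the maximum multiplicity, and that $W^-\ge4\pi\mu$ for Lagrangian surfaces ($C=0$). They also conjectured that $W^-$ is minimized, among all tori or at least among the Lagrangian ones, by the Clifford torus $T=\{|z_1|=|z_2|=|z_3|\}$. This torus is minimal and Lagrangian, and its area is
\[
\A_0=\frac{4\pi^2}{3\sqrt3}.
\]

In space forms, the bound $W\ge2\pi^2$ for tori was obtained for certain conformal types in [LY] and [MoR], in $\S^3$ by Marques and Neves [MN], for Lagrangian tori of $\C^2$ by Lee and Yeon [LeY], and in every codimension by Ni and Wang [NW]. In $\C\P^2$, special families of Lagrangian tori were treated in [MMZ] and [K], and $T$ was shown to be strictly stable for $W$ in [WX]. The work closest to ours is that of Wang, Xie and Zhao [WXZ]. They proved that orientable {\em Lagrangian} surfaces of positive genus satisfy $W^-\ge2\A_0$ and $W\ge\A_0$, and that suitable non-Lagrangian deformations of $T$ decrease $W^-$.

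The purpose of this paper is to obtain sharp inequalities for surfaces which are not assumed to be Lagrangian. We prove the following.

\begin{quote}
{\em Let $\phi:\Sigma\to\C\P^2$ be an immersion of a compact surface.
\begin{description}
\item[i)] $W(\phi)\ge2\pi$, with equality only for the totally geodesic embedding of $\R\P^2$.
\item[ii)] If $\Sigma$ is orientable, then
\[
W^-(\phi)+\int_\Sigma\Big(3C^2+\frac43|\nabla\theta|^2\Big)dA\ge2\A_0 .
\]
\item[iii)] If $\Sigma$ is a torus and $\lambda\ge5$, then $W^-(\phi)+\lambda W^+(\phi)\ge2\A_0$.
\item[iv)] If $\Sigma$ is a torus and $|C|\le1/3$, then $W(\phi)\ge\A_0$.
\end{description}
In ii), iii) and iv), equality characterizes the Clifford torus.}
\end{quote}

Statement i) identifies the absolute minimum of $W$. The estimates of [MU] give $2\pi$ for Lagrangian surfaces, but only $4\pi/3$ in general. In ii) the added integral vanishes exactly for Lagrangian surfaces, so the main theorem of [WXZ] is a particular case, and their deformations show that some added term is necessary. Statement iii) gives conformally invariant functionals for which $T$ is the only minimizer among {\em all} tori. Statement iv) extends the bound of [WXZ] for $W$ to an explicit $C^1$-neighbourhood of the set of all Lagrangian tori. We do not prove that $W\ge\A_0$ for every torus, which is the case $\lambda=1$ of iii), and we do not claim that the constants $3$, $4/3$, $5$ and $1/3$ are optimal.

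The proofs of i), ii) and iii) count critical points, in the manner of Chern and Lashof [ChL]. The use of this count in $\C\P^2$, and the matrix inequality on which ii) and iii) rest, are due to [WXZ]. The new ingredient is an algebraic identity (Proposition 2) which makes that inequality applicable to non-Lagrangian surfaces. The proof of iv) is of a different kind. It uses the monodromy of a canonical lift to $\S^5$ and the special Lagrangian calibration of [HL]. Slicing a torus by flat closed geodesics also appears in [NW], and isoperimetric inequalities on slices appear in [LeY]. We quote results from the preprints [WXZ] and [NW], and state them where they are needed.

\section{Local invariants of surfaces in $\C\P^2$}
All surfaces are compact, connected and without boundary. Put $S=\sin\theta$. A positive orthonormal tangent basis $\{e_1,e_2\}$, for a local orientation, can be completed with orthonormal normal vectors so that
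\begin{equation}\label{frame}
\begin{aligned}
Je_1&=Ce_2+Se_3,& Je_2&=-Ce_1+Se_4,\\
Je_3&=-Se_1-Ce_4,& Je_4&=-Se_2+Ce_3 .
\end{aligned}
\end{equation}
If $\Sigma$ is oriented, these bases orient the normal bundle. We denote its curvature by $K^\perp$ and its Euler number by $\chi^\perp$, while $K$ and $\chi$ refer to the tangent bundle.

We identify the tangent and normal planes with $\C$ through $\{e_1,e_2\}$ and $\{e_3,e_4\}$. There are then unique complex numbers $P,Q$ such that the shape operators are
\[
A_wx=\langle H,w\rangle x+(Pw+Q\bar w)\bar x .
\]
The equations of Gauss and Ricci become
\begin{equation}\label{GR}
\begin{aligned}
K&=1+3C^2+|H|^2-2|P|^2-2|Q|^2,\\
K^\perp&=1-3C^2+2|P|^2-2|Q|^2 .
\end{aligned}
\end{equation}
Let $\alpha=H-2P$. The function $\theta$ is Lipschitz, and
\begin{equation}\label{alpha}
|\alpha|=|\nabla\theta|\quad\hbox{almost everywhere.}
\end{equation}
Indeed, differentiating $C=\langle Je_1,e_2\rangle$ gives $\nabla C=S(A_{e_3}e_2-A_{e_4}e_1)=iS\alpha$, which proves (\ref{alpha}) where $S>0$. On $\{S=0\}$ the tensor $x\mapsto(Jx)^\perp$ vanishes, so its covariant derivative vanishes almost everywhere on that set. At such points the second fundamental form $\sigma$ is $J$-bilinear, and this means $H=P=0$.

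Throughout the paper $\A$ is the area, and
\[
X=\int_\Sigma|H|^2dA,\qquad Y=\int_\Sigma C^2dA .
\]
Thus $W=\A+X+3Y$, $W^-=2\A+X$ and $W^+=X+6Y$. For oriented $\Sigma$, the degree is $d=\frac1\pi\int_\Sigma C\,dA$. We shall use the following known results.

\begin{description}
\item[(A)] [MU, Theorems 2 and 3] Every immersion satisfies $3\A+X+Y\ge4\pi\mu$. A Lagrangian immersion satisfies $W^-\ge4\pi$, with equality only for the totally geodesic embedding of $\R\P^2$.
\item[(B)] [WXZ, Section 3] If $B,B'$ are traceless symmetric real $3\times3$ matrices, then, for the Frobenius product,
\[
\int_{\S^2}\big|\det[x,Bx,B'x]\big|\le\sqrt3\,\big(|B|^2|B'|^2-\langle B,B'\rangle^2\big)^{1/2}.
\]
\item[(C)] [WXZ, Main Theorem] An orientable Lagrangian surface of positive genus with $W^-=2\A_0$ is congruent to $T$.
\end{description}

\begin{lemma}
Suppose that $\Sigma$ is oriented and $W^-+3Y\le2\A_0$. Then $\phi$ is an embedding and $d=\chi^\perp=0$. If moreover $\Sigma$ is a torus, then
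\begin{equation}\label{HP}
\int_\Sigma|H\pm2P|^2dA\le4X+12Y .
\end{equation}
\end{lemma}
{\em Proof:\/} Note that $2\A_0<4.84\pi$. Since $2+3C^2\ge2\sqrt6|C|$ and $2\sqrt6>4.89$, we have $d=0$. By (A), $4\pi\mu\le\frac32(W^-+3Y)<8\pi$, so $\phi$ is an embedding. Then $|\chi^\perp|$ is the self-intersection number $d^2=0$. For a torus, integration of $K-K^\perp$ in (\ref{GR}) gives $4\int|P|^2=X+6Y$, and (\ref{HP}) follows from $|H\pm2P|^2\le2|H|^2+8|P|^2$.\hfill q.e.d.

\section{Counting critical points}
For a normal vector $w$ at $p\in\Sigma$, consider the symmetric endomorphism of $T_p\Sigma\equiv\C$
\[
M(w)x=x-A_wx-S^2\langle x,w\rangle w,
\]
where the last term uses the identification of both planes with $\C$. The cubic form $G(t,v)=t^3\det M(v/t)$ on $\R\times\C$ is
\begin{equation}\label{G}
\begin{aligned}
G={}&t^3-2t^2\langle H,v\rangle+t\det A_v\\
&+S^2\big(-t|v|^2+|v|^2\langle H-P,v\rangle-\Re(Q\bar v^3)\big).
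\end{aligned}
\end{equation}
We put $I(p)=\int_{\S^2}|G|$.

\begin{proposition}
Every immersion satisfies
\begin{equation}\label{max}
\int_\Sigma\int_{\{M(w)>0\}}\frac{\det M(w)}{(1+|w|^2)^3}\,dw\,dA\ge\frac{\pi^2}2 .
\end{equation}
If $\Sigma$ is oriented and $d=0$, then
\begin{equation}\label{CL}
\int_\Sigma I\,dA\ge\pi^2(4-\chi).
\end{equation}
\end{proposition}
{\em Proof:\/} For $[a]\in\C\P^2$ let $f_a([z])=|(z,a)|^2/(|z|^2|a|^2)$, where $(\,,)$ is the Hermitian product of $\C^3$. Fix $p\in\Sigma$ and a unit vector $z$ over $\phi(p)$, and identify $T_{\phi(p)}\C\P^2$ with $z^\perp$. The points $[a]$ with $f_a(\phi(p))>0$ are the points $[z+w]$ with $w\in z^\perp$. In this affine chart the volume element has density $(1+|w|^2)^{-3}$.

Along the geodesic $[z\cos s+x\sin s]$, the function $F=\frac12\log f_a$ is $\log|\cos s+(x,w)\sin s|$ plus a constant. So at $\phi(p)$ its gradient is $w$ and its Hessian is
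\[
x\longmapsto-|x|^2-\langle x,w\rangle^2+\langle Jx,w\rangle^2 .
\]
Hence $p$ is critical for $F\circ\phi$ exactly when $w$ is normal, and by (\ref{frame}) the Hessian of $F\circ\phi$ at $p$ is then $-M(w)$.

Consider the map $(p,w)\mapsto[z+w]$ from the normal bundle to $\C\P^2$. If $p$ moves with velocity $x$, and the image point moves with velocity $\dot w$ in the chart above, differentiation of the critical point equation gives $\dot w^\top=M(w)x$. On a fibre the map is the inclusion of the normal plane. Its Jacobian is therefore $|\det M(w)|(1+|w|^2)^{-3}$.

For almost every $[a]$, the point $[a]$ is a regular value of this map and the line $\{f_a=0\}$ is transverse to $\phi$. Then $f_a\circ\phi$ is a Morse function. It has a maximum, and $\C\P^2$ has volume $\pi^2/2$, so the area formula gives (\ref{max}).

Let $n$ be the number of zeros of $f_a\circ\phi$, and $m_k$ the number of its other critical points of index $k$. Then $n+m_0-m_1+m_2=\chi$. If $d=0$ then $n$ is even, so the existence of a minimum gives $n+2m_0\ge2$. Thus
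\[
m_0+m_1+m_2=2m_2+2m_0+n-\chi\ge4-\chi .
\]
We integrate over $[a]$. The substitution $(t,v)=(1,w)/\sqrt{1+|w|^2}$ shows that $\int|\det M(w)|(1+|w|^2)^{-3}dw=I/2$, and (\ref{CL}) follows.\hfill q.e.d.

\medskip
For Lagrangian surfaces $G$ has the form $\det[x,Bx,B'x]$, as was observed in [WXZ]. In general we can write it in terms of such determinants, with an explicit remainder.

\begin{proposition}
Let $\kappa=\pi/(2\sqrt3)<0.907$. At every point of an oriented surface,
\[
\frac I{\sqrt3}\le3-C^2+\frac43|H|^2+(1+\kappa)|\alpha|^2+2\kappa C^2|H|-\frac13K-\frac23K^\perp .
\]
\end{proposition}
{\em Proof:\/} Put $\nu=P-H$. For $s\in\{0,1\}$ and $e\in\C$, define a symmetric endomorphism of $\R\times\C$ by
\[
B_e(t,v)=\big(\langle2tP+sv,e\rangle,\ ste+(\nu e-Q\bar e)\bar v\big).
\]
Let $D_s=\det[x,B_1x,B_ix]$, where $x=(t,v)$. With $m=2tP+sv$ and $l=st+\nu\bar v$, expansion along the first row gives
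\begin{align*}
D_s={}&t\big(|l|^2-|Q|^2|v|^2\big)-\Re\big(\bar v\,l\,m+Q\bar v^2\bar m\big)\\
={}&s^2(t^3-t|v|^2)+s\big(-2t^2\langle H,v\rangle+|v|^2\langle H-P,v\rangle-\Re(Q\bar v^3)\big)\\
&+t\big(|\nu\bar v-\bar Pv|^2-|Pv+Q\bar v|^2\big).
\end{align*}
The number $\nu\bar v-\bar Pv$ has real part $-\langle H,v\rangle$ and imaginary part $-\Im(\alpha\bar v)$. So the last line is $t\det A_v+t\big(\Im(\alpha\bar v)\big)^2$. Comparing with (\ref{G}) we obtain the identity
\begin{equation}\label{id}
G=S^2D_1+C^2\big(D_0+t^3-2t^2\langle H,v\rangle\big)-t\big(\Im(\alpha\bar v)\big)^2 .
\end{equation}

The determinant $D_s$ does not change if $B_e$ is replaced by its traceless part, whose squared norm is $\frac83\langle P,e\rangle^2+2s^2|e|^2+2|\nu e-Q\bar e|^2$. By (B) and $|B||B'|\le\frac12(|B|^2+|B'|^2)$,
\[
\int_{\S^2}|D_s|\le\sqrt3\,(2s^2+R),\qquad R=\frac43|P|^2+2|H-P|^2+2|Q|^2 .
\]
On $\S^2$ the function $|t|^3$ has integral $\pi$, while $|t|(\Re v)^2$ and $t^2|\Re v|$ have integral $\pi/2$. Hence (\ref{id}) gives
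\[
\frac I{\sqrt3}\le2S^2+R+2\kappa C^2(1+|H|)+\kappa|\alpha|^2\le2+R+2\kappa C^2|H|+\kappa|\alpha|^2 .
\]
Finally, (\ref{GR}) shows that $2+R=3-C^2+\frac43|H|^2+|\alpha|^2-\frac13K-\frac23K^\perp$.\hfill q.e.d.

\medskip
To estimate (\ref{max}) we need an elementary inequality. We write $y_+=\max(y,0)$ and $\omega(\tau)=(1+\tau^2)^{-3}$.

\begin{lemma}
For $\beta,\gamma\in\R$ let $j(\beta,\gamma)=\int_0^\infty(\tau^2-\beta\tau-1)_+(\tau-\gamma)_+\,\omega\,d\tau$. Then
\[
j(\beta,\gamma)+j(-\beta,-\gamma)\le\frac14+\frac18(\beta+\gamma)^2 .
\]
\end{lemma}
{\em Proof:\/} Let $\Delta$ be the derivative at $s=1$ of $j(s\beta,s\gamma)+j(-s\beta,-s\gamma)$. Since $j(0,0)=1/8$, it suffices to prove $\Delta\le\frac14(\beta+\gamma)^2$ for all $\beta,\gamma$ and to integrate along rays. We may assume $\beta\ge0$. Define $\tau_0\ge1$ by $\tau_0-1/\tau_0=\beta$, and put
\[
r_1=\max(\tau_0,\gamma),\qquad r_2=\max(1/\tau_0,-\gamma),\qquad u(\tau)=(1+\tau^2)^{-2}.
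\]
The two integrands are supported on $[r_1,\infty)$ and $[r_2,\infty)$, and differentiation gives
\[
\Delta=\int_{r_2}^{r_1}\big((\beta+\gamma)\tau^2-\gamma\big)\omega\,d\tau+\frac{\beta\gamma}2\big(u(r_1)+u(r_2)\big).
\]
We shall use that $\tau^2\omega\le4/27<1/6$.

If $\gamma\ge0$, then $0\le r_1-r_2\le\max(\beta,\gamma)$ and $u(r_1)+u(r_2)\le u(\tau_0)+u(1/\tau_0)\le1$. So
\[
\Delta\le\tfrac16(\beta+\gamma)\max(\beta,\gamma)+\tfrac12\beta\gamma\le\tfrac14(\beta+\gamma)^2 .
\]

Now let $\gamma=-c<0$. If $r_2>r_1$, then $r_2=c$ and $r_1=\tau_0>\beta$, whence $\Delta\le\frac16(c-\beta)^2$. If $r_2\le r_1$, then $r_1-r_2\le\beta$ and
\[
\Delta=(\beta-2c)\int_{r_2}^{r_1}\tau^2\omega\,d\tau+c\Big[\int_{r_2}^{r_1}u\,d\tau-\frac\beta2\big(u(r_1)+u(r_2)\big)\Big].
\]
The first term is at most $\frac16(\beta-c)^2$. If $r_2\ge1/\sqrt5$, the bracket is not positive, because $u$ is convex on $[1/\sqrt5,\infty)$. Otherwise $c<1/\sqrt5$, $\beta>4/\sqrt5$ and $u(r_2)>25/36$. The bracket is then less than $\frac\pi4-\frac2{\sqrt5}\cdot\frac{25}{36}<\frac15$, and $c/5<\frac3{20}<\frac1{12}(\beta-c)^2$.\hfill q.e.d.

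\section{Lower bounds for arbitrary surfaces}
We begin with the absolute minimum of $W$.

\begin{theorem}
Every immersion $\phi:\Sigma\to\C\P^2$ of a compact surface satisfies
\[
\int_\Sigma(|H|^2+1+C^2)\,dA\ge2\pi .
\]
In particular $W(\phi)\ge2\pi$, and $W(\phi)=2\pi$ if and only if $\phi$ is a totally geodesic embedding of $\R\P^2$.
\end{theorem}
{\em Proof:\/} Write $w=e/\tau$ with $|e|=1$ and $\tau>0$, and put $\beta=\langle A_ee,e\rangle$, $\gamma=\langle A_eie,ie\rangle$. The determinant of a positive matrix is at most the product of its diagonal entries. Using the basis $\{e,ie\}$, we bound the inner integral in (\ref{max}) by
\begin{equation}\label{inner}
\int_{\S^1}\int_0^\infty(\tau^2-\beta\tau-S^2)_+(\tau-\gamma)_+\,\omega\,d\tau\,de .
\end{equation}
The change $e\mapsto-e$ reverses the signs of $\beta$ and $\gamma$. For $S=1$, the sum of the $\tau$-integrals at $e$ and $-e$ is bounded by Lemma 2. For $S=0$ that sum is at most $\frac12+\frac18(\beta+\gamma)^2$, because $(\tau-\beta)_+(\tau-\gamma)_+\le(\tau-\frac{\beta+\gamma}2)^2$ and $\int_0^\infty\tau\omega=\int_0^\infty\tau^3\omega=\frac14$. By convexity in $S^2$, it is always at most $\frac14(1+C^2)+\frac18(\beta+\gamma)^2$.

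Since $\beta+\gamma=2\langle H,e\rangle$, the integral (\ref{inner}) is at most $\frac\pi4(1+C^2+|H|^2)$, and the inequality follows from (\ref{max}). If $W=2\pi$, then $Y=0$ and $W^-\le2W=4\pi$, so (A) applies. The converse is clear.\hfill q.e.d.

\medskip
Among orientable surfaces, the role of $\R\P^2$ is taken by the Clifford torus.

\begin{theorem}
Every immersion $\phi:\Sigma\to\C\P^2$ of a compact orientable surface satisfies
\[
W^-(\phi)+\int_\Sigma\Big(3C^2+\frac43|\nabla\theta|^2\Big)dA\ge\frac{8\pi^2}{3\sqrt3},
\]
with equality if and only if $\phi$ is an embedding congruent to $T$.
\end{theorem}

\begin{theorem}
Let $\lambda\ge5$. Every immersion $\phi$ of a torus in $\C\P^2$ satisfies
\[
W^-(\phi)+\lambda W^+(\phi)\ge\frac{8\pi^2}{3\sqrt3},
\]
with equality if and only if $\phi$ is an embedding congruent to $T$.
\end{theorem}

{\em Proof of Theorem 2:\/} Let $\mathcal W$ be the left-hand side and $\Theta=\int_\Sigma|\nabla\theta|^2dA$. Suppose that $\mathcal W\le2\A_0$. By Lemma 1, $d=\chi^\perp=0$.

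First we exclude spheres. If $\chi=2$, integration of $K+K^\perp$ in (\ref{GR}) gives $W^-\ge4\pi$, so $\mathcal W\ge4\pi+3Y$. Also
\[
K-K^\perp=6C^2+2\langle H,\alpha\rangle-|\alpha|^2\le6C^2+\tfrac23|H|^2+\tfrac12|\alpha|^2 .
\]
Integrating, we get $X+\frac34\Theta\ge6\pi-9Y$. As $\A\ge Y$, this gives $\mathcal W\ge6\pi-4Y$. The two bounds together yield $7\mathcal W\ge34\pi$, which contradicts $2\A_0<4.84\pi$.

So $\chi\le0$. We integrate Proposition 2 and use (\ref{alpha}) and (\ref{CL}):
\begin{equation}\label{key}
\begin{aligned}
3\A_0-\Big(\frac{\pi^2}{\sqrt3}-\frac{2\pi}3\Big)\chi\le{}&3\A-Y+\frac43X+(1+\kappa)\Theta\\
&+2\kappa\int_\Sigma C^2|H|\,dA .
\end{aligned}
\end{equation}
The left-hand side is at least $3\A_0$. Since $2\kappa C^2|H|\le\frac16|H|^2+6\kappa^2C^2$ and $6\kappa^2<5$, we obtain
\[
3\A_0\le3\A+\tfrac32X+4Y+2\Theta=\tfrac32\mathcal W-\tfrac12Y .
\]
Hence $\mathcal W=2\A_0$ and $Y=0$, and by (C) the surface is congruent to $T$. Conversely, $T$ gives equality.\hfill q.e.d.

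\medskip
{\em Proof of Theorem 3:\/} Suppose that $W^-+\lambda W^+\le2\A_0$. Then Lemma 1 applies, so (\ref{key}) holds with $\chi=0$, and (\ref{HP}) gives $\Theta\le4X+12Y$. This time we use $2\kappa C^2|H|\le\frac1{26}|H|^2+26\kappa^2C^2$. From $\kappa<0.907$ we have
\[
\tfrac43+4(1+\kappa)+\tfrac1{26}<9,\qquad-1+12(1+\kappa)+26\kappa^2<44 .
\]
Therefore
\[
3\A_0\le3\A+9X+44Y=\tfrac32(W^-+5W^+)-Y .
\]
It follows that $Y=0$ and $W^-+\lambda W^+=2\A_0$. Now Theorem 2 gives $W^-\ge2\A_0$, so equality holds in that theorem.\hfill q.e.d.

\section{The functional $W$ on tori}
For $W$ itself we obtain the sharp bound whenever the K\"ahler angle stays within $\arcsin\frac13$ (about $19$ degrees) of $\pi/2$. No assumption is made on its derivatives.

\begin{theorem}
Let $\phi$ be an immersion of a torus in $\C\P^2$ with $|C|\le1/3$. Then
\[
W(\phi)\ge\frac{4\pi^2}{3\sqrt3},
\]
with equality if and only if $\phi$ is an embedding congruent to $T$.
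\end{theorem}

We write the torus conformally as the quotient of the $(x,y)$-plane by the lattice generated by $(1,0)$ and $(\xi,b)$, with $0\le\xi\le\frac12$, $b>0$ and $\xi^2+b^2\ge1$. In particular $b\ge b_0=\sqrt3/2$. Two more known results are needed.

\begin{description}
\item[(D)] For a conformal immersion of this torus in any Euclidean space, $\int|H|^2dA$ is at least $4\pi^2b/(1+b^2+\xi^2-\xi)$, by [MoR], and at least $2\pi^2$, by [NW, Theorem 1.1].
\item[(E)] [A] In any Euclidean space, a closed curve of length $L$ bounds an integral current of area at most $L^2/4\pi$. An integral $2$-cycle of area $\mathcal M$ bounds an integral current of volume at most $\mathcal M^{3/2}/(6\sqrt\pi)$.
\end{description}

The map $[z]\mapsto zz^*/\sqrt2$, $|z|=1$, embeds $\C\P^2$ isometrically in the Euclidean space of Hermitian matrices. Its composition with $\phi$ has squared mean curvature $|H|^2+3+C^2$. Thus the two bounds in (D) are lower bounds for
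\begin{equation}\label{ver}
3\A+X+Y=3W-2(X+4Y).
\end{equation}

{\em Proof of Theorem 4:\/} Suppose that $W\le\A_0$, and put $N=X+3Y$, so that $W=\A+N$. Lemma 1 applies, because $W^-+3Y\le2W$.

Let $z\in\S^5$ lie over $\phi(p)$, and denote again by $e_k$ the horizontal lifts at $z$ of the basis (\ref{frame}). The complex number $\det(z,e_1,e_2)$ has modulus $S>0$, and is multiplied by $\zeta^3$ when $z$ is replaced by $\zeta z$, $|\zeta|=1$. So $\phi$ has a lift $r:\R^2\to\S^5$ with
\[
\det(r,e_1,e_2)=S,
\]
and each lattice translation multiplies $r$ by a cube root of unity.

Let $\eta=\langle dr,ir\rangle$. Modulo $\C r$, the derivative of the horizontal lift of $e_k$ is $\bar\nabla e_k+i\eta\,e_k$, where $\bar\nabla$ is the connection of $\C\P^2$. Hence
\[
dS=3iS\eta+\det(r,\sigma(\cdot,e_1),e_2)+\det(r,e_1,\sigma(\cdot,e_2)).
\]
By (\ref{frame}), $\det(r,e_3,e_2)=\det(r,e_1,e_4)=i$, whereas $\det(r,e_4,e_2)$ and $\det(r,e_1,e_3)$ are real. Taking imaginary parts,
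\[
3S\eta=-\langle A_{e_3}e_1+A_{e_4}e_2,\cdot\,\rangle=-\langle H+2P,\cdot\,\rangle .
\]
Since $9S^2\ge8$, inequality (\ref{HP}) gives
\begin{equation}\label{eta}
\int_\Sigma(\eta_1^2+\eta_2^2)\,dx\,dy\le\frac N2,\qquad\hbox{where }\eta=\eta_1dx+\eta_2dy .
\end{equation}
If $h(dx^2+dy^2)$ is the metric induced by $\phi$, then $|r_x|^2=h+\eta_1^2$ and $|r_y|^2=h+\eta_2^2$. We distinguish two cases.

\medskip
{\em First case: $r(x+1,y)=e^{\pm2\pi i/3}r(x,y)$.}

The frequencies $k$ of $r(\cdot,y)$ lie in $\pm2\pi(\mathbb Z+\frac13)$, so they satisfy $k^2\pm\frac{2\pi}3k\ge\frac{8\pi^2}9$. Since $|r|=1$, Parseval's identity gives
\[
\int_0^1\Big(h+\eta_1^2\pm\frac{2\pi}3\eta_1\Big)dx\ge\frac{8\pi^2}9 .
\]
Write $N=2\pi^2\rho^2$ with $\rho\ge0$. Integrating over $0\le y\le b$, and using (\ref{eta}) and the Schwarz inequality, we get
\begin{equation}\label{first}
W\ge\pi^2\Big(\frac89b-\frac23\sqrt b\,\rho+\rho^2\Big).
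\end{equation}
As $W\le\A_0=\frac89\pi^2b_0$, it follows that
\begin{equation}\label{b}
\frac89(b-b_0)\le\frac23\sqrt b\,\rho-\rho^2\le\frac b9 .
\end{equation}
In particular $b\le8b_0/7<0.99$, and we can write $b=\sin(\frac\pi3+2\psi)$ with $\psi$ between $0$ and $11$ degrees. Then
\[
b-b_0=\sin\psi\cos\psi-\sqrt3\sin^2\psi .
\]
Put $c=\sqrt{1-b^2}$. As $c\le\xi\le\frac12$, we have $1+b^2+\xi^2-\xi\le2-c$. So (\ref{ver}) and the first bound of (D) give
\[
\rho^2\le\frac1{\sqrt3}-\frac b{2-c}=\frac{4\sin^2\psi}{\sqrt3\,(2-c)}\le\frac8{3\sqrt3}\sin^2\psi=:\rho_1^2 .
\]
Here $0\le\rho_1<0.24<\sqrt b/3$, so the middle term of (\ref{b}) does not decrease when $\rho$ is replaced by $\rho_1$. The terms in $\sin^2\psi$ then cancel, and what remains is
\[
\frac89\sin\psi\cos\psi\le\frac23\sqrt b\,\rho_1\le0.83\sin\psi .
\]
But $\frac89\cos\psi>0.87$. Hence $\psi=0$ and $\rho=0$. So $\phi$ is minimal and Lagrangian, $W=\A_0$ by (\ref{first}), and $\phi$ is congruent to $T$ by (C).

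\medskip
{\em Second case: $r(x+1,y)=r(x,y)$.}

We show that this cannot happen. Consider on $\C^3$ the two-form $\Lambda_z=\Re\det(z,\cdot,\cdot)$, which is invariant under multiplication by cube roots of unity. Its differential is $3\Re(dz_1\wedge dz_2\wedge dz_3)$, of comass $3$. By (E) and the theorem of Stokes, an integral $2$-cycle $\Gamma$ satisfies
\begin{equation}\label{iso}
\int_\Gamma\Lambda\le\frac{\hbox{Area}(\Gamma)^{3/2}}{2\sqrt\pi}.
\end{equation}
Moreover $r^*\Lambda=S\,dA$. Put
\[
V=\int_\Sigma S\,dA,\qquad m(y)=\int_0^1(h+\eta_1^2+\eta_2^2)\,dx,\qquad\mathcal M=\int_0^bm\,dy .
\]
The function $m$ has period $b$. The image under $r$ of an annulus $y_1\le y\le y_2$ has area at most $\int_{y_1}^{y_2}m$. By (E), the closed curve $r(\cdot,y)$ has a filling $\Gamma_y$ of area at most $m(y)/4\pi$. We take for $\Gamma_{y+b}$ the product of $\Gamma_y$ by the appropriate cube root of unity, so that $\Lambda$ has the same integral on both. Let $\delta=1/(2\pi b)<0.184$.

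If $m(y_1)\le0.6\,\mathcal M/b$ for some $y_1$, we close the annulus $y_1\le y\le y_1+b$ with its two fillings. Their contributions to the integral of $\Lambda$ cancel, and (\ref{iso}) gives
\[
2\sqrt\pi\,V\le(1+0.6\,\delta)^{3/2}\mathcal M^{3/2}\le1.171\,\mathcal M^{3/2}.
\]
Otherwise we choose $y_1$ with $m(y_1)+m(y_1+b/2)\le2\mathcal M/b$, and close separately the two annuli into which $y=y_1+b/2$ divides $y_1\le y\le y_1+b$. On each of them the integral of $m$ lies between $0.3\mathcal M$ and $0.7\mathcal M$, and the two fillings have total area at most $\delta\mathcal M$. We add the two inequalities (\ref{iso}). The fillings cancel again, and by convexity
\[
2\sqrt\pi\,V\le\big((0.3+\delta)^{3/2}+(0.7+\delta)^{3/2}\big)\mathcal M^{3/2}\le1.171\,\mathcal M^{3/2}.
\]
So in both situations
\begin{equation}\label{low}
\mathcal M^3/V^2\ge4\pi/1.171^2>9.16 .
\end{equation}

On the other hand, (\ref{eta}) gives $\mathcal M\le\A+N/2$, and $1-S=C^2/(1+S)$ gives $V\ge\A-0.52Y$. By (\ref{ver}) and the second bound of (D),
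\[
N+Y=X+4Y\le\tfrac12(3\A_0-2\pi^2)<1.53,\qquad\A>6 .
\]
In this range $(\A+N/2)^3/(\A-0.52Y)^2$ increases with $\A$, and we have $\A\le7.6-N$. Put $q=N+0.52Y$. Then $q<1.53$, and $N/2\ge0.426\,q$ because $Y\le N/3$. Therefore
\[
\frac{\mathcal M^3}{V^2}\le\frac{(7.6-0.426\,q)^3}{(7.6-q)^2}<9.11,
\]
since this quotient increases with $q$ and is less than $9.11$ at $q=1.53$. This contradicts (\ref{low}).\hfill q.e.d.

\medskip
Without a restriction on the K\"ahler angle, Theorem 3 gives a bound for $W$ which falls short of $\A_0=7.597\ldots$

\begin{corollary}
Every torus immersed in $\C\P^2$ satisfies
\[
W\ge\frac{2\A_0+6\pi^2}{11}>6.76 .
\]
\end{corollary}
{\em Proof:\/} Theorem 3 says that $\A+3X+15Y\ge\A_0$, and (D) gives $3\A+X+Y\ge2\pi^2$. Twice the first inequality plus three times the second is $11\A+9X+33Y\ge2\A_0+6\pi^2$.\hfill q.e.d.

\medskip
By Theorems 2 and 4, a torus with $W<\A_0$ would have to satisfy both $\max|C|>1/3$ and $\int_\Sigma|\nabla\theta|^2dA>\frac34X+\frac94Y$. Together with the stability result of [WX], this supports the following statement, which we leave open:
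\begin{quote}
{\em The Clifford torus minimizes $W$ among all tori immersed in $\C\P^2$.}
\end{quote}

\end{document}
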